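\documentclass[12pt]{amsart}
\usepackage{amssymb}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\T{\mathbb{T}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title[Topological complexity and relative hyperbolicity]{The topological complexity of relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the formula
\[
\TC(G)=\max\{\TC(P_i),\ \cd(P_i\times P_j),\ \cd(G)+e\},\qquad i\ne j,
\]
for a noncyclic torsion-free group $G$ that is hyperbolic relative to duality groups $P_1,\dots,P_m$. Here $e$ is the top degree in which the cohomology of $G$ is not detected on the $P_i$. We also give formulas for arbitrary peripheral subgroups and for acylindrical amalgamated products.
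\end{abstract}

\maketitle

\section{Introduction}

A \emph{motion planner} on a set $U\subset X\times X$ assigns to each pair $(x,y)\in U$, continuously, a path in $X$ from $x$ to $y$. Farber's \emph{topological complexity} $\TC(X)$ is the smallest $k$ for which $X\times X$ is a union of $k+1$ open sets admitting motion planners~\cite{Fa1}. Since it depends only on the homotopy type of $X$, it gives an invariant $\TC(G)=\TC(K(G,1))$ of discrete groups. The invariant obtained in this way from the Lusternik--Schnirelmann category is the cohomological dimension $\cd(G)$ \cite{EG,St,Sw}, and one has
\[
\cd(G)\le \TC(G)\le \cd(G\times G).
\]
Farber asked for an algebraic description of $\TC(G)$~\cite{Fa2}.

For groups with some negative curvature there are answers of two kinds. Those of the first kind say that $\TC(G)$ is at or near the upper bound. Following work of Farber and Mescher~\cite{FM}, Dranishnikov proved that $\TC(G)=2\cd(G)$ for noncyclic torsion-free hyperbolic groups~\cite{Dr1}. Li extended this to groups that are hyperbolic relative to abelian subgroups of rank less than $\cd(G)$~\cite{Li}; see also~\cite{HL}. For any group with a finite classifying space, the defect $2\cd(G)-\TC(G)$ is at most the largest dimension of the centralizer of a nontrivial element~\cite{EFMO}. An answer of the second kind is the formula of Dranishnikov and Sadykov~\cite{DS},
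\begin{equation}\label{free}
\TC(A*B)=\max\{\TC(A),\TC(B),\cd(A\times B)\},
\end{equation}
proved when the geometric and cohomological dimensions of each factor agree. It shows that a relatively hyperbolic group can be very far from the upper bound. For amalgamated products the same paper gives an upper estimate.

In this paper we find the formula behind both kinds of answers. In this section and in Section~\ref{s:rh}, $G$ is a noncyclic torsion-free group that is hyperbolic relative to a finite, possibly empty, collection $\cP=\{P_1,\dots,P_m\}$ of proper nontrivial subgroups. Let $e=e(G,\cP)$ be the largest degree $j$ in which the restriction
\[
H^j(G;M)\to\prod_i H^j(P_i;M)
\]
has a nonzero kernel for some $G$-module $M$.

Our first theorem concerns peripheral subgroups that are duality groups in the sense of Bieri and Eckmann. This class contains the finitely generated torsion-free virtually nilpotent groups, the groups of closed aspherical manifolds, and the torsion-free arithmetic groups.

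\begin{theorem}\label{th:1}
If all $P_i$ are duality groups, then
\[
\TC(G)=\max\{\TC(P_i),\ \cd(P_i\times P_j),\ \cd(G)+e\},
\]
where the maximum is taken over all $i$ and all pairs $i\ne j$.
\end{theorem}

Since $\cd(G)=\max\{e,\cd(P_i)\}$ and $\TC(\Z^n)=n$, we obtain the following.

\begin{corollary}\label{toral}
If $P_i\cong\Z^{n_i}$ for all $i$, then $\TC(G)$ is the sum of the two largest terms of the list $e,e,n_1,\dots,n_m$.
\end{corollary}

\begin{corollary}\label{limit}
Let $G$ be a nonabelian one-ended limit group. Let $n_1,\dots,n_m$ be the ranks of its maximal noncyclic abelian subgroups, one for each conjugacy class. Then $\TC(G)$ is the sum of the two largest terms of the list $2,2,n_1,\dots,n_m$.
\end{corollary}

Now let the $P_i$ be arbitrary. Choose a complex $X=K(G,1)$ that contains disjoint subcomplexes $X_i=K(P_i,1)$ inducing the inclusions $P_i\subset G$. Let $\delta(G,\cP)$ be the least $k$ such that the identity of $X\times X$ is homotopic to a map into
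\[
\bigcup_i\,(X_i\times X_i)\ \cup\ (X\times X)^{(k)}.
\]
This is a relative version of the geometric dimension. Let $c$ be the cohomological dimension of the group pair $(G\times G,\{P_i\times P_i\})$.

\begin{theorem}\label{th:2}
For arbitrary peripheral subgroups,
\[
\TC(G)=\max\{\TC(P_i),\ \delta(G,\cP)\}.
\]
Moreover, $\max\{\TC(P_i),c-1\}\le\TC(G)\le\max\{\TC(P_i),c\}$.
\end{theorem}

\begin{corollary}\label{max}
The equality $\TC(G)=\cd(G\times G)$ holds if $\cd(P_i\times P_i)<\cd(G\times G)$ for all $i$. It also holds if $G$ is a duality group. In particular, a closed aspherical $n$-manifold with such a fundamental group has topological complexity $2n$.
\end{corollary}

In Section~\ref{s:am} we extend formula~(\ref{free}) to acylindrical amalgams over subgroups of smaller dimension, and we prove the second assertion of Corollary~\ref{max} for acylindrical splittings.

\medskip
REMARK 1. The term $\cd(G)+e$ is not visible in~(\ref{free}), where $e=1$. For $m=0$ it equals $2\cd(G)$. For an intermediate case, take a finite volume hyperbolic $k$-manifold with a single torus cusp, and amalgamate its group with $\Z^n$, $n\ge k$, along the cusp group. Then $e=k$ and $\TC(G)=n+k$.

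\medskip
REMARK 2. Both values $c-1$ and $c$ occur in Theorem~\ref{th:2}. For $\Z^2*\Z^2$ we have $\TC(G)=c=4$, and for the group of a hyperbolic knot we have $\TC(G)=4$ and $c=5$. When the $P_i$ are not duality groups, we have no general cohomological criterion that decides between the two values.

\medskip
REMARK 3. Relative hyperbolicity cannot be weakened to acylindrical hyperbolicity in Corollary~\ref{max}. Proposition~\ref{example} gives closed aspherical $n$-manifolds with acylindrically hyperbolic fundamental group and $\TC\le n+4$. These groups have trivial center; a possible relation between trivial center and maximal topological complexity is discussed in~\cite{Ne}.

\section{Topological complexity of a complex of groups}\label{s:gen}

All these results come from one formula that holds for every group. Let $G$ be a nontrivial group, and put $X=K(G,1)$ and $\Gamma=G\times G$. A \emph{space over $X^2$} is a CW complex $Y$ with a map $f\colon Y\to X^2=X\times X$. We attach two numbers to it.

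Let $\TC_G(Y)$ be the least $k$ such that $Y$ is covered by $k+1$ open sets on each of which the two coordinates of $f$ are homotopic. Clearly $\TC_G(Y)\le\TC(G)$. For a subgroup $H\subset G$ and $Y=K(H\times H,1)$ we denote this number by $\TC_G(H)$. It is at most $\TC(H)$.

Let $\dim(X^2|Y)$ be the least $k$ such that $f$ extends to a map $Y'\to X^2$ with a right homotopy inverse, where $Y'$ is obtained from $Y$ by attaching cells of dimension $\le k$. By cellular approximation,
\[
\delta(G,\cP)=\dim\bigl(X^2\,\big|\,\textstyle\bigcup_i X_i\times X_i\bigr).
\]

Let $T$ be a $G$-CW complex. The orbit relation
\[
R=\{(t,t')\in T\times T\mid Gt=Gt'\}
\]
is a $\Gamma$-CW complex. It has one orbit of cells, with stabilizer $G_\tau\times G_\tau$, for each orbit of cells $\tau$ of $T$. The \emph{fiber square} of $T$ is the Borel construction
\[
Y_T=R\times_\Gamma E\Gamma\to B\Gamma=X^2 .
\]
If $T$ is contractible, then $X$ is assembled over $T/G$ from the spaces $K(G_\tau,1)$, and $Y_T$ is assembled in the same pattern from their squares.

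We call $T$ \emph{admissible} if the fixed point set $T^L$ is contractible for every subgroup $L\subset G$ with nontrivial centralizer. This includes the case $L=1$.

\begin{theorem}\label{th:3}
For every admissible $G$-complex $T$,
\[
\TC(G)=\max\{\TC_G(Y_T),\ \dim(X^2|Y_T)\}.
\]
\end{theorem}

Thus the problem of motion planning splits into a problem over $Y_T$ and a question of dimension. The proof uses the equivariant description of $\TC(G)$ from~\cite{FGLO}. The non-free part of that description was analyzed for cyclic and abelian centralizers in~\cite{Dr1,Li}. Here we map the non-free part to $R$, which requires no knowledge of the structure of the centralizers.

\section{Preliminaries}

\subsection{Fiberwise join}\label{s:join}
The group $\Gamma$ acts on the set $G$ by $(a,b)g=agb^{-1}$. Let $E_k(G)$ be the join of $k+1$ copies of this set. It is a $(k-1)$-connected simplicial $\Gamma$-complex of dimension $k$, and the stabilizer of each simplex fixes it pointwise. The path fibration over $X^2$ is fiber homotopy equivalent to the covering with fiber $G$. Hence, by Schwarz's theorem~\cite{Sch}, $\TC_G(Y)\le k$ if and only if the bundle
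\[
q_k\colon E_k(G)\times_\Gamma E\Gamma\to X^2
\]
has a section over $Y$; see~\cite{FGLO}.

\begin{lemma}\label{mal}
If $H$ is malnormal in $G$, then $\TC(H)=\TC_G(H)$.
\end{lemma}
\begin{proof}
The group $H\times H$ acts freely on $G\setminus H$, so there is an $(H\times H)$-equivariant retraction $G\to H$. Its join is an equivariant map $E_k(G)\to E_k(H)$.
\end{proof}

We also use the theorem of Grant, Lupton and Oprea~\cite{GLO}: if subgroups $A,B\subset G$ satisfy $A\cap gBg^{-1}=1$ for all $g\in G$, then
\begin{equation}\label{glo}
\TC(G)\ge\cd(A\times B).
\end{equation}
Groups of dimension one are free, so~(\ref{glo}) shows that $\TC(G)\ge2$ for every noncyclic group.

\subsection{Relative dimension}
For a pair $(Y,Y_0)$ over $X^2$, let $\cd(Y,Y_0)$ be the supremum of all $j$ such that $H^j(Y,Y_0;M)\neq0$ for some $\Gamma$-module $M$.

\begin{lemma}\label{dim}
Let $Y$ be a space over $X^2$.
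\begin{enumerate}
\item[(a)] $\TC(G)\le\max\{\TC_G(Y),\dim(X^2|Y)\}$.
\item[(b)] If a nonzero class in $H^j(\Gamma;M)$ pulls back to zero on $Y$, then $\dim(X^2|Y)\ge j$.
\item[(c)] Let $k\ge 2$ and let $Y_0\subset Y$ be a subcomplex with $\cd(Y,Y_0)\le k$. If $\dim(X^2|Y)\le k$, then $\dim(X^2|Y_0)\le k$. In particular,
\[
\dim(X^2|Y_0)\le\max\{2,\cd(X^2,Y_0)\}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $\dim(X^2|Y)\le k$, and let $f'\colon Y'\to X^2$ be as in the definition.

(a) The fiber of $q_k$ is $(k-1)$-connected, so a section over $Y$ extends over $Y'$. Composing it with a right homotopy inverse of $f'$ gives a homotopy section, and hence a section, of $q_k$.

(b) For $j>k$ both maps $H^j(X^2;M)\to H^j(Y';M)\to H^j(Y;M)$ are injective.

(c) Let $Z\simeq X^2$ be the mapping cylinder of $Y_0\to X^2$, and put $Z_k=Y_0\cup Z^{(k)}$. The pair $(Z,Z_k)$ is $k$-connected and $\pi_1(Z_k)=\Gamma$. The obstructions to deforming $f'$ into $Z_k$ relative to $Y_0$ lie in the groups $H^j(Y',Y_0;\pi_j(Z,Z_k))$ with $j>k$, and these groups vanish. Thus $f'$ factors through $Z_k$ up to homotopy, and $Z_k\to Z$ has a right homotopy inverse. For the last assertion take $Y=X^2$.
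\end{proof}

\subsection{Cohomology of group pairs}
Let $\Lambda_1,\dots,\Lambda_m$, $m\ge1$, be subgroups of a group $\Lambda$. Put $\Omega=\coprod_i\Lambda/\Lambda_i$, and let $J$ be the kernel of the augmentation $\Z\Omega\to\Z$. The relative cohomology is
\[
H^{j+1}(\Lambda,\{\Lambda_i\};M)=\Ext^j_\Lambda(J,M).
\]
It agrees with the cohomology of $K(\Lambda,1)$ relative to $\coprod_i K(\Lambda_i,1)$~\cite{BE2}. So the cohomological dimension of the pair is $\pd_\Lambda J+1$, where $\pd$ is the projective dimension. As a $\Lambda_i$-module, $J$ is the permutation module on the complement of the point $\Lambda_i$ in $\Omega$.

\begin{lemma}\label{alg}
Suppose that $H^{k+1}(\Lambda;M)\to\prod_iH^{k+1}(\Lambda_i;M)$ is injective for all $M$, and that $\pd_{\Lambda_i}J\le k$ for all $i$. Then $\pd_\Lambda J\le k$.
\end{lemma}
\begin{proof}
The exact sequence $0\to M\to\Hom(\Z\Omega,M)\to M'\to0$ splits over each $\Lambda_i$. Consider the commutative square formed by its connecting homomorphisms:
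\[
\begin{array}{ccc}
\Ext^k_\Lambda(\Z\Omega,M')&\longrightarrow&\Ext^{k+1}_\Lambda(\Z\Omega,M)\\
\downarrow&&\downarrow\\
\Ext^k_\Lambda(J,M')&\longrightarrow&\Ext^{k+1}_\Lambda(J,M).
\end{array}
\]
The top arrow is zero by Shapiro's lemma and the splitting. The left arrow is onto by the first hypothesis, applied to $M'$. The bottom arrow is onto because
\[
\Ext^{k+1}_\Lambda(J,\Hom(\Z\Omega,M))=\prod_i\Ext^{k+1}_{\Lambda_i}(J,M)=0.
\]
Hence $\Ext_\Lambda^{k+1}(J,M)=0$.
\end{proof}

\subsection{Duality groups}
A \emph{duality group} of dimension $n$ is a group $P$ of type FP such that $H^*(P;\Z P)$ is a torsion-free group $D$ concentrated in degree $n$. For such a group, $H^j(P;M)\cong H_{n-j}(P;D\otimes M)$ for all $M$; see~\cite{BE1} and \cite[VIII.10]{Br}.

\begin{lemma}\label{dual}
Let $P$ be a duality group of dimension $n$.
\begin{enumerate}
\item[(a)] $D/pD\neq0$ for every prime $p$.
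\item[(b)] There is a class $\alpha\in H^n(P;\Hom(D,\Q))$ that vanishes on every subgroup of infinite index and satisfies $\alpha\times\alpha\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $H_n(P;D/pD)=H^0(P;\Z/p)\ne0$.

(b) For a subgroup $H$ we have
\[
H_n(H;D)=H_n(P;D\otimes\Z[P/H])=H^0(P;\Z[P/H]).
\]
This group is $\Z$ for $H=P$, and it is zero if $H$ has infinite index. Since $H^n(H;\Hom(D,\Q))=\Hom(H_n(H;D),\Q)$, we can take the class $\alpha$ with value $1$ on a generator $z$ of $H_n(P;D)$. Then $\alpha\times\alpha$ is nonzero on $z\times z$.
\end{proof}

\section{Proof of Theorems~\ref{th:1} and~\ref{th:2}}\label{s:rh}

We use the following results of Osin~\cite{Os1,Os2}, stated for torsion-free groups. We have $P_i\cap gP_jg^{-1}=1$ unless $i=j$ and $g\in P_i$. The group $G$ contains a \emph{hyperbolic} element, that is, a nontrivial element not conjugate into any $P_i$. Each hyperbolic element lies in a unique maximal cyclic subgroup, which is malnormal and meets all conjugates of the $P_i$ trivially.

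Let $\cP'$ consist of $\cP$ and of one representative of each conjugacy class of these cyclic subgroups. Then
\begin{equation}\label{one}
\text{every $g\ne1$ fixes exactly one point of }\ \Omega'=\coprod_{Q\in\cP'}G/Q .
\end{equation}

\subsection{Proof of Theorem~\ref{th:2}}
Put $Y_0=\bigcup_iX_i\times X_i$. Lemma~\ref{dim}(a) gives
\[
\TC(G)\le\max\{\TC(P_i),\delta(G,\cP)\}.
\]
For the opposite inequality we may assume that $k=\TC(G)$ is finite. Recall that $k\ge 2$. By Lemma~\ref{mal}, $\TC(P_i)\le k$. It remains to show that $\dim(X^2|Y_0)\le k$.

We may assume that $X$ contains disjoint subcomplexes $K(Q,1)$, $Q\in\cP'$, with union $X'$. In the universal covering of $X$, collapse each component of the preimage of $X'$ to a point. These components are contractible, so the resulting $G$-complex $T$ is contractible. It contains $\Omega'$ as a set of vertices, and $G$ acts freely on all other cells.

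Suppose that an element $z\ne1$ centralizes a subgroup $L\ne1$. Then $L$ fixes the unique point of $\Omega'$ fixed by $z$, and by~(\ref{one}) it fixes no other point. So $T$ is admissible, and $\dim(X^2|Y_T)\le k$ by Theorem~\ref{th:3}.

Let $R'\subset R$ be the set of vertices lying over $\Omega'$, and put $Y_1=R'\times_\Gamma E\Gamma$. Up to homotopy equivalence over $X^2$, the space $Y_1$ is the disjoint union of $Y_0$ and a family of $2$-tori. Therefore $\cd(Y_1,Y_0)\le2$.

The map $t\mapsto(t,t)$ identifies the chain complex $C_*(R,R')$ with the complex induced from $C_*(T,\Omega')$ along the diagonal $G\to\Gamma$. Hence
\[
H^*(Y_T,Y_1;M)=H^*(X,X';M),
\]
where $G$ acts on $M$ through the diagonal. The right-hand side vanishes in degrees above the maximum of $\cd(G)$ and the numbers $\cd(Q)+1$, $Q\in\cP'$. This maximum is at most $k$. Indeed, $\cd(G)\le k$ and $2\le k$, while~(\ref{glo}), applied to $P_i$ and the cyclic group generated by a hyperbolic element, gives $\cd(P_i)+1\le k$.

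Thus $\cd(Y_T,Y_0)\le k$, and Lemma~\ref{dim}(c) gives $\dim(X^2|Y_0)\le k$. This proves the formula.

We turn to the estimates involving $c=\cd(X^2,Y_0)$. If $m=0$, then $c=\cd(G\times G)\ge2$, and $\delta(G,\cP)=c$ by Lemma~\ref{dim}(b),(c). Let $m\ge1$, and let $\Omega$ and $J$ be associated with the subgroups $P_i\times P_i$ of $\Gamma$.

Take $1\ne x\in P_1$ and a hyperbolic element $g$. The group $\langle x\rangle\times\langle g\rangle\cong\Z^2$ acts on $\Omega$ with cyclic stabilizers. Since $H^2(\Z^2;\Z)\ne 0$, the module $J$ is not projective over this group. So $c\ge2$, and $\delta(G,\cP)\le c$ by Lemma~\ref{dim}(c). This gives the upper estimate.

By Lemma~\ref{dim}(b), the restriction from $\Gamma$ to the subgroups $P_i\times P_i$ is injective in degree $k+1$. By malnormality, $P_i\times P_i$ fixes one point of $\Omega$, and the stabilizer of any other point lies in $P_i\times1$ or in $1\times P_i$. Therefore $\pd_{P_i\times P_i}J\le\cd(P_i)\le k$. Lemma~\ref{alg} gives $c\le k+1$.\qed

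\subsection{Proof of Theorem~\ref{th:1}}
The group $G$ acts cocompactly on a contractible complex whose cell stabilizers are trivial or conjugate to the $P_i$~\cite{MP}. Hence $G$ is of type FP. Put $n=\cd(G)$ and $n_i=\cd(P_i)$.

We note that $e\ge1$. For $m=0$ we have $e=n$. For $m\ge1$, the extension $0\to J\to\bigoplus_i\Z[G/P_i]\to\Z\to0$ splits over each $P_i$ but not over $G$, and so defines a nonzero class in the kernel in degree one. The definition of $e$ gives $n=\max\{e,n_i\}$.

\subsubsection*{The upper bound}
Let $\cQ$ consist of those $P_i$ for which $n_i>e$. If $\cQ$ is empty, then $n=e$ and $\TC(G)\le2n=n+e$. Otherwise we claim that
\begin{equation}\label{rel}
\cd(G,\cQ)\le e.
\end{equation}

Let $J$ now be the module associated with the pair $(G,\cQ)$. By malnormality it is free over each member of $\cQ$. The restriction to $\cQ$ is injective in degree $e+1$, because the remaining peripheral subgroups have no cohomology in this degree. By Lemma~\ref{alg}, $\pd_GJ\le e$, so the functor $\Ext^e_G(J,-)$ is right exact.

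By the same injectivity, $\Ext^e_G(J,M)$ is a quotient of $\prod_{P_i\in\cQ}H^e(P_i;M)$. This product vanishes for free $M$, since the $P_i$ in $\cQ$ are duality groups of dimension different from $e$. By right exactness, $\Ext^e_G(J,M)=0$ for all $M$. This proves~(\ref{rel}).

Let $W=\bigcup X_i$ and $Y=\bigcup X_i\times X_i$, where both unions are over $P_i\in\cQ$. Consider the filtration
\[
Y\subset W\times W\subset W\times X\subset X\times X.
\]
The first step adds the disjoint spaces $X_i\times X_j$ with $i\ne j$. By~(\ref{rel}), the equivariant chain complex of $(X,W)$ is homotopy equivalent to a projective complex of length $\le e$. So each of the other two steps has relative cohomological dimension $\le n+e$. Hence
\[
\cd(X^2,Y)\le\max\{\cd(P_i\times P_j),\,n+e\}.
\]
Since $n+e\ge2$, the upper bound follows from Lemma~\ref{dim}(a),(c).

\subsubsection*{The lower bound}
Lemma~\ref{mal} and~(\ref{glo}) show that $\TC(G)$ is at least $\TC(P_i)$ and at least $\cd(P_i\times P_j)$. By Theorem~\ref{th:2} and Lemma~\ref{dim}(b), it remains to find a nonzero class of degree $n+e$ on $G\times G$ that vanishes on every $P_i\times P_i$.

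Suppose first that some peripheral subgroup $P$ has dimension $n$, and put $D=H^n(P;\Z P)$. Take a nonzero class $\alpha\in H^e(G;M)$ that vanishes on all $P_i$. Since $G$ and $P$ are of type FP, the K\"unneth theorem gives
\[
H^{e+n}(G\times P;M\otimes\Z P)=H^e(G;M)\otimes D.
\]
The group $D$ is flat, so $\langle\alpha\rangle\otimes D$ embeds in the right-hand side. By Lemma~\ref{dual}(a), $\langle\alpha\rangle\otimes D\ne0$. Thus $\alpha\times b\ne0$ for some $b\in H^n(P;\Z P)$. By Shapiro's lemma, $b$ is the image of a class $\beta\in H^n(G;N)$, where $N$ is the module coinduced from $\Z P$. The class $\alpha\times\beta$ maps to $\alpha\times b$, so it is nonzero. It vanishes on $P_i\times P_i$ because $\alpha$ vanishes on $P_i$.

Suppose now that $n_i<n$ for all $i$, so that $e=n$. Then every class of degree $2n$ vanishes on the groups $P_i\times P_i$, and we need only the equality $\cd(G\times G)=2n$; cf.~\cite{Dr2}. The module $H^n(G;\Z G)$ is nonzero and finitely generated. It has a simple quotient, which is a vector space over a prime field $F$. Hence $H^n(G;FG)=H^n(G;\Z G)\otimes F\ne0$, and the K\"unneth theorem over $F$ completes the proof.\qed

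\subsection{Proof of the corollaries}
\begin{proof}[Proof of Corollary~\ref{limit}]
A limit group is hyperbolic relative to its maximal noncyclic abelian subgroups~\cite{Al,Da}. By Corollary~\ref{toral}, we have to show that $e=2$.

The group $G$ embeds in a group $\Lambda$ obtained from a free group by finitely many steps $\Lambda\mapsto\Lambda*_Q(Q\times\Z)$, where $Q$ is the centralizer of a nontrivial element~\cite{KM}. By induction, there is a $K(\Lambda,1)$ obtained by attaching cells of dimension $\le2$ to disjoint tori that carry all noncyclic abelian subgroups up to conjugacy. Indeed, if $Q$ is the group of one of the tori, we enlarge that torus. Otherwise $Q$ is cyclic, and we join a new $2$-torus by an annulus.

Pass to the covering with fundamental group $G$. It shows that in degrees $\ge3$ the cohomology of $G$ is detected on abelian subgroups. Each of these is cyclic or conjugate into some $P_i$. Hence $e\le2$.

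Suppose that $e=1$. Since $G$ is not free, $\cP$ is nonempty, and $\cQ=\cP$. By~(\ref{rel}), $J$ is a nonzero projective module. So $H^1(G,\cP;\Z G)=\Hom_G(J,\Z G)\neq 0$. This group embeds in $H^1(G;\Z G)$, since the $P_i$ are infinite. This is impossible for a one-ended group.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{max}]
We may assume that $\cd(G)$ is finite. In the first case every class of top degree on $G\times G$ vanishes on the groups $P_i\times P_i$. In the second case so does the class $\alpha\times\alpha$ of Lemma~\ref{dual}(b), since the $P_i$ have infinite index. Apply Lemma~\ref{dim}(b) and Theorem~\ref{th:2}.
\end{proof}

\section{Proof of Theorem~\ref{th:3}}

The upper bound is Lemma~\ref{dim}(a), and $\TC_G(Y_T)\le\TC(G)$ is clear. Let $k=\TC(G)$ be finite. We must show that $\dim(X^2|Y_T)\le k$.

\subsubsection*{The singular set}
The vertices of $E_k(G)$ are labeled by elements of $G$. For a simplex $\sigma$ with labels $g_0,\dots,g_j$, let $L_\sigma$ be the subgroup generated by all elements $g_r^{-1}g_s$. A pair $(a,b)$ fixes $\sigma$ if and only if $a=g_rbg_r^{-1}$ for all $r$. So the stabilizer of $\sigma$ is isomorphic to the centralizer of $L_\sigma$. Let $S\subset E_k(G)$ be the subcomplex formed by the simplices with nontrivial stabilizer.

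For $g\in G$, the graph $R_g=\{(gt,t)\mid t\in T\}$ is a subcomplex of $R$, and $(a,b)R_g=R_{agb^{-1}}$. Put
\[
R_\sigma=R_{g_0}\cap\dots\cap R_{g_j}=\{(g_0t,t)\mid t\in T^{L_\sigma}\}.
\]
Since $T$ is admissible, $R_\sigma$ is contractible for every simplex $\sigma$ of $S$. Also $\gamma R_\sigma=R_{\gamma\sigma}$ for $\gamma\in\Gamma$, and $R_{\sigma'}\subset R_\sigma$ whenever $\sigma\subset\sigma'$.

\subsubsection*{A map to the fiber square}
Give $S$ its barycentric subdivision. Then $S\times E\Gamma$ is a free $\Gamma$-CW complex. Each of its cells is the product of a chain $\sigma_0\subset\dots\subset\sigma_l$ and a cell of $E\Gamma$. We assign to this cell the contractible complex $R_{\sigma_0}$. The assignment is equivariant. The complexes assigned to the boundary cells lie in $R_{\sigma_0}$, because the least term of a subchain contains $\sigma_0$.

By induction over the skeleta, one orbit of cells at a time, we obtain a $\Gamma$-map $\psi\colon S\times E\Gamma\to R$ that takes each cell into the complex assigned to it. The formula $[s,u]\mapsto[\psi(s,u),u]$ defines a map
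\[
\varphi\colon S\times_\Gamma E\Gamma\to Y_T
\]
that commutes with the projections to $X^2$.

\subsubsection*{The free part}
The simplices of $E_k(G)$ outside $S$ form free orbits. Such an orbit of $j$-simplices contributes $D^j\times E\Gamma\simeq D^j$ to the Borel construction, and $j\le k$. Therefore the total space of $q_k$ is homotopy equivalent, relative to $S\times_\Gamma E\Gamma$, to a complex $Z$ obtained from $S\times_\Gamma E\Gamma$ by attaching cells of dimension $\le k$.

Let $Y'=Y_T\cup_\varphi Z$. This space is obtained from $Y_T$ by attaching cells of dimension $\le k$, and the map $Z\to X^2$ factors through it. Since $q_k$ has a section, the map $Z\to X^2$ has a right homotopy inverse. Hence so does $Y'\to X^2$.\qed

\section{Amalgamated product}\label{s:am}

An action on a tree without inversions, or the corresponding splitting, is \emph{acylindrical} if only the identity fixes a sufficiently long path pointwise. For example, $A*_CB$ is acylindrical when $C$ is malnormal in $A$ or in $B$. The fiber square of a tree is a graph of spaces with vertex groups $G_v\times G_v$ and edge groups $G_\varepsilon\times G_\varepsilon$.

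\begin{proposition}\label{tree}
Let a noncyclic torsion-free group $G$ act acylindrically on a tree $T_0$, and put $Y=Y_{T_0}$ and $s=\dim(X^2|Y)$. Then $\TC(G)=\max\{\TC_G(Y),s\}$. If $s\ge2$ and $s>\cd(G_\varepsilon\times G_\varepsilon)$ for all edges $\varepsilon$, then
\[
\TC(G)=\sup_v\,\max\{\TC_G(G_v),\,s\}.
\]
\end{proposition}
\begin{proof}
The stabilizer of the axis of a hyperbolic element acts faithfully on that axis. Being torsion-free, it is an infinite cyclic group of translations. Let $T$ be the contractible complex obtained from $T_0$ by attaching a cone to every axis.

Suppose that $z\ne1$ centralizes $L\ne1$. If $z$ is elliptic, then its fixed subtree is bounded and $L$ fixes the center of this subtree. In this case $L$ preserves no axis, so $T^L=T_0^L$ is a nonempty tree. If $z$ is hyperbolic, then $L$ is a group of translations of its axis, and $T^L$ is one cone point. So $T$ is admissible.

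The cone points contribute $2$-tori to $Y_T$. The other new cells are free and have dimension $\le2$. Thus $\cd(Y_T,Y)\le2\le\TC(G)$, and $s\le\TC(G)$ by Theorem~\ref{th:3} and Lemma~\ref{dim}(c). With Lemma~\ref{dim}(a) this proves the first formula.

For the second formula we paste sections as in~\cite{DS}. Let $k$ be its right-hand side, so that $k\le\TC(G)$, and assume that $k$ is finite. The bundle $q_k$ has sections over the vertex spaces of $Y$. The obstructions to joining them across an edge lie in the groups $H^j(G_\varepsilon\times G_\varepsilon;\pi_j(E_k(G)))$ with $j\ge k$, which vanish. Hence $\TC_G(Y)\le k$.
\end{proof}

\begin{theorem}\label{amalg}
Let $G=A*_CB$ be an acylindrical amalgam of groups of finite cohomological dimension. Suppose that
\[
\cd(A\times B)>\max\{\cd(A\times C),\ \cd(C\times B),\ \cd(C\times C)+1\}.
\]
Then
\[
\TC(G)=\max\{\TC_G(A),\ \TC_G(B),\ \cd(A\times B)\}.
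\]
If $C$ is malnormal in both $A$ and $B$, then
\[
\TC(A*_CB)=\max\{\TC(A),\ \TC(B),\ \cd(A\times B)\}.
\]
\end{theorem}

The inequality in the hypothesis holds, for example, if $A$ and $B$ are duality groups of dimension greater than $\cd(C)$.

\begin{proof}
Put $s=\cd(A\times B)$. Write $X=X_A\cup X_B$ with $X_A\cap X_B=X_C$, where the three subcomplexes are classifying spaces for $A$, $B$ and $C$. The fiber square of the Bass--Serre tree is equivalent to $Y=X_A^2\cup X_B^2$. The space $X^2$ is obtained from $Y$ by attaching $X_A\times X_B$ along
\[
W=(X_A\times X_C)\cup(X_C\times X_B),
\]
and attaching $X_B\times X_A$ symmetrically. By the hypothesis and the Mayer--Vietoris sequence, $W$ has no cohomology in degrees $\ge s$. Hence $\cd(X^2,Y)\le s$, and the composition
\[
H^s(X^2,Y;M)\to H^s(X^2;M)\to H^s(A\times B;M)
\]
is onto for every $\Gamma$-module $M$. The last group is nonzero for a suitable coinduced module. By Lemma~\ref{dim}(b),(c), $\dim(X^2|Y)=s$, and Proposition~\ref{tree} gives the first formula.

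If $C$ is malnormal in $B$, then a nontrivial element fixes at most one edge at each vertex of type $B$. So it fixes at most one vertex of type $A$, which means that $A$ is malnormal in $G$. The second formula now follows from Lemma~\ref{mal} and symmetry.
\end{proof}

\begin{theorem}\label{split}
Let $G$ be a noncyclic duality group of dimension $n$ that acts acylindrically on a tree without a global fixed point. Then $\TC(G)=2n$.
\end{theorem}
\begin{proof}
All vertex and edge groups have infinite index, so the class $\alpha$ of Lemma~\ref{dual}(b) vanishes on them. Cover the fiber square $Y$ by two open sets, the first lying over small neighborhoods of the vertices and the second over the open edges. The class $\alpha\times1$ vanishes on the first set, and $1\times\alpha$ vanishes on the second. So their product $\alpha\times\alpha$ vanishes on $Y$. Apply Lemma~\ref{dim}(b) and Proposition~\ref{tree}.
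\end{proof}

Finally, we show that Corollary~\ref{max} and Theorem~\ref{split} do not extend to all acylindrically hyperbolic groups. The estimate by diagonal torus orbits is a local version of an argument of Grant~\cite{Gr}.

\begin{proposition}\label{example}
For every $n\ge5$ there is a closed aspherical $n$-manifold $V$ with acylindrically hyperbolic fundamental group and $\TC(V)\le n+4$.
\end{proposition}
\begin{proof}
Put $d=n-2$. Let $\Sigma$ be a sphere with $2d$ holes and boundary circles $b_1^\pm,\dots,b_d^\pm$, and let $U_0=\Sigma\times\T^d$. For each $i$, join $b_i^+\times\T^d$ to $b_i^-\times\T^d$ by an open cylinder $U_i=\T^{d+1}\times(0,1)$. Use the identification that exchanges the boundary circle with the $i$-th circle of $\T^d$ and preserves the other circles. The resulting closed manifold $V$ is aspherical, since all gluings are injective on fundamental groups.

Let $\T_0=\T^d$, and for $i\ge1$ let $\T_i\subset\T^d$ be the subtorus on which the $i$-th coordinate is trivial. For $0\le i,j\le d$, the torus $\T_i\cap\T_j$ has dimension $\ge d-2$ and acts freely on the connected set $U_0\cup U_i\cup U_j$. Decompose each $U_i\times U_j$ into the orbits of the diagonal action of this torus.

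The acting torus can only grow when we pass to the frontier of $U_i\times U_j$. So the resulting equivalence relation on $V\times V$ is closed, and the quotient $K$ is compact and metrizable. It is a finite union of $\sigma$-compact sets of dimension $\le2n-(d-2)=n+4$. By the countable sum theorem, $\dim K\le n+4$.

On the orbit of $(x,y)$ there is a motion planner, given by the translates of one path from $x$ to $y$ in $U_0\cup U_i\cup U_j$. It extends to a tubular neighborhood of the orbit. Thus $K$ is covered by open sets whose preimages admit motion planners. This cover has a refinement consisting of $n+5$ families of disjoint open sets. Hence $\TC(V)\le n+4$.

The group $\pi_1(V)$ acts on its Bass--Serre tree minimally and without a fixed end. An element that fixes two edges at a vertex lies in the fiber subgroup $\Z^d$ of that vertex. The fiber subgroups at the two ends of an edge of type $i$ meet in $\pi_1(\T_i)$, and the gluing preserves the coordinates of this subgroup. So a path whose interior edges have types $1,\dots,d$ has trivial pointwise stabilizer. By a theorem of Minasyan and Osin~\cite[Theorem 2.1]{MO}, a group with such an action is virtually cyclic or acylindrically hyperbolic. Since $\pi_1(V)$ contains $\Z^2$, it is acylindrically hyperbolic.
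\end{proof}

\end{document}
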